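\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\addtocounter{section}{-1}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rs}{\operatorname{Rs}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\sl Proof:} }

\title{Generic splitting types of stable bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

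Let $E$ be a reflexive sheaf of rank $r\geq 2$ on the projective space $\PP^n$, $n\geq 2$, over an algebraically closed field $\kk$. For a general line $\ell$ we have, after a twist of $E$,
\begin{equation}\label{type}
E|_\ell\;\simeq\;\bigoplus_{i=0}^{w}\cO(i)^{\oplus m_i},\qquad m_0,\,m_w\geq 1 .
\end{equation}
The sequence $\mathbf m=(m_0,\dots,m_w)$ is the {\em generic splitting type} of $E$. The numbers $m_i$ with $0<i<w$ will be called its {\em interior multiplicities}. If $E$ is a vector bundle, the lines on which \eqref{type} fails are the {\em jumping lines}. Stability always means slope stability.

A classical theorem, due to Grauert and M\"ulich \cite{GM} in rank 2 and to Spindler \cite{Sp} in general, says that in characteristic 0 the type of a semistable sheaf has no gaps:
\begin{equation}\label{nogaps}
m_i\geq 1\quad\text{for all}\quad 0\leq i\leq w,
\end{equation}
see also \cite{HL}, \S 3.1. We are concerned with the converse question: which types do stable sheaves actually have? Our first result is a complete answer for bundles on the plane and for reflexive sheaves in any dimension.

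\begin{thm}\label{plane}
Let $\mathbf m$ be a type of rank $r\geq 2$.

(a) Let $\operatorname{char}\kk=0$. Then $\mathbf m$ is the generic splitting type of a stable vector bundle on $\PP^2$ if and only if it satisfies \eqref{nogaps}. The same holds for stable reflexive sheaves on $\PP^n$, for any $n\geq 2$.

(b) Let $\operatorname{char}\kk>0$. Then every $\mathbf m$, with or without gaps, is the generic splitting type of a stable vector bundle on $\PP^2$ and of a stable reflexive sheaf on $\PP^n$.

(c) Let $\operatorname{char}\kk=0$, let $G$ be a simple algebraic group and $\nu\neq 0$ a dominant coweight. Then $\nu$ is the generic splitting type of a stable principal $G$-bundle on $\PP^2$ if and only if $\langle\alpha,\nu\rangle\leq 1$ for every simple root $\alpha$.
\end{thm}

For vector bundles on $\PP^n$ we prove the following.

\begin{thm}\label{space}
Let $\operatorname{char}\kk=0$, and let $\mathbf m$ be a type without gaps, with $w\geq 1$.

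(a) Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $m_0,\dots,m_{w-1}$ have a common divisor $m\geq n-1$;
\item[(ii)] all interior multiplicities are at least $4(n-1)$, and $r\geq 2(n-1)$.
\end{enumerate}
Then there is a stable vector bundle on $\PP^n$ of type $\mathbf m$ whose jumping lines all lie in one hyperplane.

(b) Let $E$ be a semistable vector bundle on $\PP^n$ of type $\mathbf m$. If some point of $\PP^n$ lies on no jumping line of $E$, then all interior multiplicities are at least $n-1$.
\end{thm}

Thus, among stable bundles whose jumping lines do not cover $\PP^n$, the type $(m,\dots,m)$ with $w\geq 2$ occurs exactly when $m\geq n-1$.

\begin{rems}
(a) Many particular types are well known to occur. General stable bundles on $\PP^2$ give those with $w\leq 1$, symmetric powers of the tangent bundle give $(1,\dots,1)$, and one can form tensor products. We know of no earlier determination of all the types. In positive characteristic, Frobenius pullbacks show that gaps are possible; rank 2 was studied by Ein \cite{Ein}.

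(b) We do not determine all the types of stable vector bundles for $n\geq 3$. Already for $\mathbf m=(1,1)$ and $n\geq 5$ this is a case of the existence problem for indecomposable bundles of rank 2. Also, the assumption on jumping lines in Theorem \ref{space}(b) cannot be dropped: if $E'$ is a stable bundle of rank 2 on $\PP^3$ with odd $c_1$, then $S^2E'$ is semistable of type $(1,1,1)$.

(c) The number $n-1$ also appears in Ellia's conjecture, proved by Du, Gao and Zhang \cite{DGZ}: a bundle with no jumping lines at all splits if all its multiplicities are less than $n-1$. The idea of combining a conormal dimension count with a secant argument, which we use for Theorem \ref{space}(b), is theirs.
\end{rems}

The existence statements are proved in \S\ref{construction}. To a filtration on the hyperplane at infinity satisfying Griffiths transversality we attach a Rees bundle on $\PP^n$ which is invariant under translations. Its stability becomes a question about constant subspaces, and this question is answered by the Wronskian. In \S\ref{necessary} we go in the opposite direction, from a bundle to a filtration on the space of lines through a point, and obtain the necessary conditions.

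\numberwithin{equation}{subsection}

\section{Construction of the bundles.}\label{construction}

\subsection{Horizontal filtrations.}
Write $\PP^n=\Aff^n\cup H$, where $H=\PP^N$ and $N=n-1$. Let $x_1,\dots,x_n$ be the coordinates on $\Aff^n$. Near the generic point of $H$ we use the coordinates
\begin{equation}\label{coordinates}
t=1/x_n,\qquad z_j=x_j/x_n,\quad 1\leq j\leq N .
\end{equation}
The function field of $H$ is $K=\kk(z)$, and the completed local ring of $\PP^n$ at the generic point of $H$ is $K[[t]]$.

Let $V$ be a vector space of dimension $r$. By a {\em filtration on $H$} we mean a finite decreasing filtration $F^\bullet$ of $V\otimes\cO_H$ by subbundles. We denote its generic fiber by $F^\bullet_K$ and its fiber at a point $\xi\in H$ by $F^\bullet_\xi$. Any $f\in V\otimes K$ has a Taylor expansion
$$f(z+\delta)=\sum_\beta f^{[\beta]}(z)\,\delta^\beta ,$$
the sum being over multi-indices $\beta$.

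\begin{defi}
The filtration $F^\bullet$ is {\em horizontal} if $f\in F^i_K$ implies $f^{[\beta]}\in F_K^{i-|\beta|}$ for all $\beta$.
\end{defi}

In characteristic 0 it is enough to check this for $|\beta|=1$. It then means that derivatives of local sections of $F^i$ lie in $F^{i-1}$, which we write as $\partial F^i\subset F^{i-1}$.

\begin{exa}\label{frobenius}
Let $\operatorname{char}\kk=p$ and $H=\PP^1$. Take any filtration with $F^0=V\otimes\cO$ and $F^{w+1}=0$, and pull it back by the map $z\mapsto z^q$, where $q\geq w$ is a power of $p$. The result is horizontal. Indeed, its terms are spanned over $K$ by vectors with entries in $\kk(z^q)$, so they are preserved by $f\mapsto f^{[\beta]}$ for $\beta<q$. For $\beta\geq q$ there is nothing to check.
\end{exa}

\subsection{The Rees bundle of a filtration at infinity.}
Let $\pi:\PP^n-\{0\}\to H$ be the projection from the origin of $\Aff^n$. Consider the following sheaf of rational $V$-valued functions on $\PP^n-\{0\}$:
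\begin{equation}\label{rees}
\Rs(V,F)=\sum_i(\pi^*F^i)(iH).
\end{equation}
Outside $H$ it is equal to $V\otimes\cO$, and we extend it over the origin as such. Let $f_1,\dots,f_r$ be a local frame on $H$ adapted to $F^\bullet$, with $f_s$ of filtration degree $a_s$. If $t$ is a local equation of $H$, the sections $t^{-a_s}\pi^*f_s$ form a local basis of \eqref{rees}. So $\Rs(V,F)$ is a vector bundle on $\PP^n$.

It is known that Griffiths transversality can be expressed as an invariance property of the Rees module, see Simpson \cite{Si}. In our situation this takes the following form.

\begin{prop}\label{invariance}
Let $F^\bullet$ be horizontal. Then $\Rs(V,F)$ is preserved by all translations of $\Aff^n$, acting on $V$-valued functions. Its restriction to any line not contained in $H$ is $\bigoplus_i\cO(i)^{\oplus m_i}$, where $m_i=\rk\gr^i_F$.
\end{prop}

\pf Since the sheaf is locally free and is invariant over $\Aff^n$, it suffices to check the invariance at the generic point of $H$. There the completed stalk is the lattice
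$$M=\sum_i t^{-i}F^i_K[[t]] .$$
In the coordinates \eqref{coordinates}, the translation $\tau$ by $(b_1,\dots,b_n)$ is given by
$$t\mapsto\frac{t}{1+b_nt},\qquad z_j\mapsto\frac{z_j+b_jt}{1+b_nt}=z_j+\delta_j,\quad\delta_j\in tK[[t]].$$
So for $f\in F^i_K$ we have
$$\tau^*(t^{-i}f)=(1+b_nt)^i\sum_\beta t^{-i}\delta^\beta f^{[\beta]}.$$
The term with index $\beta$ lies in $t^{-(i-|\beta|)}F_K^{i-|\beta|}[[t]]\subset M$. Thus $\tau^*M\subset M$ for every $\tau$, which gives the first statement.

On a line through the origin the map $\pi$ is constant. The local basis above shows that the restriction to such a line is $\bigoplus_s\cO(a_s)$. Any line not contained in $H$ is a translate of one of these. \qed

\subsection{A criterion of stability.}
Fix a type $\mathbf m$ with $w\geq 1$, and put
$$k_i=m_0+\dots+m_{i-1},\qquad 1\leq i\leq w,$$
so that $0<k_i<r$. A filtration {\em of type $\mathbf m$} is one with $F^0=V\otimes\cO$, $F^{w+1}=0$ and $F^i$ of corank $k_i$ for $1\leq i\leq w$. A subspace $\Lambda\subset V$ of dimension $d$ is {\em transversal} to $F^\bullet_\xi$ if
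\begin{equation}\label{transversal}
\dim(\Lambda\cap F^i_\xi)=\max(0,\,d-k_i),\qquad 1\leq i\leq w .
\end{equation}
This is an open condition on $\xi$ and on $\Lambda$.

\begin{prop}\label{criterion}
Let $F^\bullet$ be a horizontal filtration of type $\mathbf m$. Suppose that every subspace $\Lambda\subset V$ is transversal to $F^\bullet_\xi$ for at least one $\xi\in H$. Then $E=\Rs(V,F)$ is stable.
\end{prop}

\pf Suppose that $E$ has a subsheaf of rank $d$, $0<d<r$, and of slope at least $\mu(E)$. It defines a point of a projective Quot scheme of $E$. By Proposition \ref{invariance}, the group of translations acts on this scheme. This group is connected and solvable, so it has a fixed point by Borel's theorem. We get an invariant subsheaf of the same rank and degree. Its saturation $\cA$ is again invariant, and $\mu(\cA)\geq\mu(E)$.

The translations act transitively on $\Aff^n$, so $\cA|_{\Aff^n}=\Lambda\otimes\cO$ for a subspace $\Lambda\subset V$ of dimension $d$. The torsion-free sheaf $E/\cA$ is therefore locally free outside a proper closed subset of $H$. Let $\ell$ be the line joining the origin to a general point $\xi\in H$. Then $\cA|_\ell$ is the subbundle of $E|_\ell$ generically spanned by $\Lambda$. In other words, it is the Rees bundle of the filtration induced on $\Lambda$ by $F^\bullet_\xi$. Since \eqref{transversal} holds for general $\xi$, we find
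$$\deg\cA=\sum_{i=1}^w\max(0,\,d-k_i)\;<\;\sum_{i=1}^w\frac{d\,(r-k_i)}{r}=d\,\mu(E).$$
The inequality is strict in each summand because $0<d<r$ and $0<k_i<r$. This is a contradiction. \qed

\subsection{Filtrations by divisibility.}\label{divisibility}
We need a standard lemma of general position.

\begin{lem}\label{subbundle}
Let $W$ be a vector bundle on $\PP^N$, let $\Sigma\subset\PP^N$ be a finite set, and let $W'_\xi\subset W_\xi$, $\xi\in\Sigma$, be subspaces of dimension $u$ and codimension $v$. If $\max(u,v)\geq N$, then there is a subbundle $W'\subset W$ with these fibers.
\end{lem}

\pf Passing to $W^*$ if necessary, we can assume $v\geq N$. For $e\gg 0$ there are morphisms $\cO(-e)^{\oplus u}\to W$ with any prescribed values on $\Sigma$, and those vanishing on $\Sigma$ generate $W(e)^{\oplus u}$ outside $\Sigma$. Prescribe injective values with images $W'_\xi$. Non-injective matrices of size $(u+v)\times u$ have codimension $v+1>N$. So a general morphism with the prescribed values is injective on every fiber, and we take its image. \qed

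\vskip .3cm

In the rest of this subsection $\operatorname{char}\kk=0$. Let $S_e$ be the space of binary forms of degree $e$, and take $V=S_{r-1}$. Choose a finite set $\Sigma\subset H$ with more than $r^2/4$ elements, and pairwise non-proportional nonzero linear forms $\lambda_\xi\in S_1$, $\xi\in\Sigma$. We say that a filtration of type $\mathbf m$ is {\em osculating on $\Sigma$} if
\begin{equation}\label{osculating}
F^i_\xi=\lambda_\xi^{k_i}\cdot S_{r-1-k_i},\qquad\xi\in\Sigma,\quad 1\leq i\leq w .
\end{equation}

\begin{lem}\label{wronskian}
If $F^\bullet$ is horizontal and osculating on $\Sigma$, then $\Rs(V,F)$ is stable.
\end{lem}

\pf Let $\Lambda\subset V$ have dimension $d$. Its Wronskian is a nonzero binary form of degree $d(r-d)\leq r^2/4$, cf.\ \cite{EH}. So for some $\xi\in\Sigma$ the Wronskian is not divisible by $\lambda_\xi$. At the zero of $\lambda_\xi$, the orders of vanishing of the elements of $\Lambda$ are then $0,1,\dots,d-1$. This gives \eqref{transversal}, and Proposition \ref{criterion} applies. \qed

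\vskip .3cm

Let $m\geq N$. By Lemma \ref{subbundle}, there is a line subbundle $\cL\subset S_m\otimes\cO_H$ whose fiber at each $\xi\in\Sigma$ is spanned by $\lambda_\xi^m$. For $c\geq 0$ put
\begin{equation}\label{Dc}
D^c=\cL^{c}\cdot S_{r-1-cm}\;\subset\;V\otimes\cO_H ,
\end{equation}
with $D^c=0$ if $cm\geq r$. Multiplication by a nonzero form is injective, so $D^c$ is a subbundle of corank $\min(cm,r)$. For $c=1$ the quotient is a pullback of the secant bundle of Schwarzenberger \cite{Sch}. A local section of $D^c$ has the form $g^cf$, with $g$ a local generator of $\cL$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\partial D^c\subset D^{c-1},\qquad c\geq 1 .
\end{equation}

\begin{prop}\label{existence}
Under either assumption of Theorem \ref{space}(a), there is a horizontal filtration of type $\mathbf m$ which is osculating on $\Sigma$.
\end{prop}

\pf In case (i) take $F^i=D^{k_i/m}$. Since $\mathbf m$ has no gaps, the integers $k_i/m$ are strictly increasing. So the filtration is horizontal by \eqref{leibniz}, and \eqref{osculating} holds by the choice of $\cL$.

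In case (ii) use \eqref{Dc} with $m=N$, and put
$$c_i=\max\bigl(0,\ \lfloor k_i/N\rfloor-1\bigr),\qquad W_i=D^{c_i}/D^{c_i+2}.$$
We have $c_iN\leq k_i<(c_i+2)N$. So the subspaces \eqref{osculating} lie between $D^{c_i+2}_\xi$ and $D^{c_i}_\xi$, and they define subspaces of codimension $v=k_i-c_iN$ in the fibers of $W_i$. If $k_i\geq N$, then $v\geq N$. If $k_i<N$, then $W_i$ has rank $2N$ because $r\geq 2N$, and our subspaces have dimension $2N-k_i>N$. In both cases Lemma \ref{subbundle} produces a subbundle $F^i$ of corank $k_i$ in $V\otimes\cO$ which satisfies \eqref{osculating} and
$$D^{c_i+2}\subset F^i\subset D^{c_i}.$$
For $2\leq i\leq w$ we have $k_i-k_{i-1}=m_{i-1}\geq 4N$, whence $c_i\geq c_{i-1}+3$. Therefore both $F^i$ and $\partial F^i$ are contained in
$$D^{c_i-1}\subset D^{c_{i-1}+2}\subset F^{i-1}.$$
For $i=1$ there is no condition. \qed

\subsection{Proof of Theorems \ref{space}(a) and \ref{plane}(a),(b).}
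Theorem \ref{space}(a) follows from Proposition \ref{existence}, Lemma \ref{wronskian} and Proposition \ref{invariance}. For $n=2$, assumption (i) always holds with $m=1$. So in characteristic 0 every type without gaps and with $w\geq 1$ occurs on $\PP^2$.

Next let $\operatorname{char}\kk=p$, and let $\mathbf m$ be any type with $w\geq 1$. The Grassmannians of $V$ are quasi-compact, so there is a finite set of flags of type $\mathbf m$ such that each subspace of $V$ is transversal to one of them. These flags lie in some translate of the big cell of the flag variety. By polynomial interpolation in this cell, they lie in the image of a morphism from $\PP^1$. This morphism is a filtration on $H=\PP^1$. Its pullback as in Example \ref{frobenius} is horizontal and has the same set of fibers. By Propositions \ref{invariance} and \ref{criterion}, the Rees bundle of the pullback is stable of type $\mathbf m$.

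The case $w=0$ is classical, in any characteristic. There are stable bundles $E$ on $\PP^2$ of any rank $r\geq 2$ with $c_1=0$, see \cite{Ma}, Appendix. By stability and Serre duality, $H^2(\End E)=H^2(\End E(-1))=0$. So the deformations of $E$ are unobstructed, and $H^1(\End E)\to H^1(\End E|_\ell)$ is surjective for any line $\ell$. A general deformation of $E$ is therefore stable and trivial on $\ell$.

Finally, let $E$ be a stable bundle on $\PP^2$. Pull it back by a linear projection from $\PP^n$, and extend the result to a reflexive sheaf across the center of the projection. The restriction of this sheaf to a general plane is $E$. So the sheaf is stable and has the same generic splitting type. The necessity of \eqref{nogaps} in Theorem \ref{plane}(a) is Spindler's theorem. \qed

\subsection{Principal bundles.}\label{principal}
We turn to the existence statement of Theorem \ref{plane}(c). For a representation $V$ of $G$, let $V_i$ be the subspace of weight $i$ for $\nu$. By Grothendieck's theorem \cite{Gr}, $G$-bundles on $\PP^1$ correspond to dominant coweights. The bundle of type $\nu$ associates to $V$ the vector bundle $\bigoplus_i V_i\otimes\cO(i)$.

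Recall the definition of stability \cite{Ra}. For each simple root $\alpha$ choose an irreducible representation $V^\alpha$ of $G$ whose highest weight $\omega$ is a positive multiple of the corresponding fundamental weight. Let $C^\alpha\subset V^\alpha$ be the cone over the closed orbit in $\PP(V^\alpha)$. A rational reduction of a $G$-bundle $E$ to a maximal parabolic subgroup is the same as a saturated subsheaf $\cO(e)\subset E(V^\alpha)$ with values in the cones $C^\alpha$. The bundle is stable if $e<0$ for all such subsheaves.

Suppose that $\langle\alpha,\nu\rangle\leq 1$ for all simple roots. Let $\iota:SL_2\to G$ be the principal homomorphism. It sends the upper triangular subgroup $B$ into the standard Borel subgroup, and the lowering operator to a combination of the negative simple root vectors. For every representation $V$ define a filtration on $H=SL_2/B$ by
$$F^i_{\gamma B}=\iota(\gamma)\,V_{\geq i},\qquad V_{\geq i}=\bigoplus_{j\geq i}V_j .$$
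By our assumption, the lowering operator maps $V_{\geq i}$ to $V_{\geq i-1}$. So this filtration is horizontal. Locally on $H$ it is split by a conjugate of $\nu$, simultaneously for all $V$. Hence $V\mapsto\Rs(V,F)$ is a faithful exact tensor functor, and it defines a $G$-bundle $E$ on $\PP^2$, see \cite{No}. This bundle has type $\nu$ on the lines through the origin. By Proposition \ref{invariance} it has type $\nu$ on all lines other than $H$.

\begin{prop}
If $\nu\neq 0$, then $E$ is stable.
\end{prop}

\pf Otherwise, for some $V=V^\alpha$ and $e\geq 0$, the bundle $E(V)(-eH)$ has a nonzero section with values in the cones. Such sections, taken up to scalars, form a projective variety on which the translations act. By Borel's theorem there is a fixed point. The group of translations has no nontrivial characters, so this point is represented by a constant vector $0\neq v\in C^\alpha$. By \eqref{rees}, we have $v\in F^e_\xi\subset F^0_\xi$ for all $\xi\in H$.

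Thus the closed subvariety
$$Z=\PP(C^\alpha)\cap\bigcap_{\gamma\in SL_2}\PP\bigl(\iota(\gamma)V_{\geq 0}\bigr)$$
is nonempty. It is preserved by $SL_2$, so it contains a fixed point of the lower unipotent subgroup. A regular unipotent element of $G$ lies in a unique Borel subgroup \cite{St}, and so has a unique fixed point on $\PP(C^\alpha)$. In our case this point is the lowest weight line. But this line has negative weight for $\nu$, since $G$ is simple and $\nu\neq 0$ is dominant. So it is not contained in $V_{\geq 0}$, a contradiction. \qed

\section{The filtration on the lines through a point.}\label{necessary}

In this section $\operatorname{char}\kk=0$.

\subsection{Reminder on the standard construction.}\label{standard}
We follow \cite{OSS}, Ch.~II, \S 2. Let $E$ be a vector bundle on $\PP^n$. Denote by $\mathbb F$ the variety of pairs $(x,\ell)$, where $\ell$ is a non-jumping line and $x\in\ell$, and by $p:\mathbb F\to\PP^n$ the projection. The summands of degree at least $i$ in the bundles $E|_\ell$ form a subbundle $F^i\subset p^*E$. We write $\partial$ for differentiation along the fibers of $p$.

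The relative tangent bundle $T_p$ restricts to $\cO(-1)^{\oplus N}$ on each line. So $F^i\otimes T_p$ has degrees at least $i-1$ there, while $p^*E/F^{i-1}$ has degrees at most $i-2$. It follows that
\begin{equation}\label{griffiths}
\partial F^i\subset F^{i-1}.
\end{equation}

We also use the following descent principle. Let $F'\subset p^*E$ be a subbundle over a dense open set, with $\partial F'\subset F'$. The fibers of $p$ are irreducible, so $F'$ is constant on a general fiber. Hence there is a saturated subsheaf $\cA\subset E$ whose pullback agrees generically with $F'$. If $F'$ is defined along the whole of a general line $\ell$, then $\cA|_\ell=F'|_\ell$.

This gives the necessity in Theorem \ref{plane}(c). Suppose that a $G$-bundle $E$ has generic type $\nu$ and that $\langle\alpha,\nu\rangle\geq 2$. Every weight of $V^\alpha$ other than $\omega$ is obtained from $\omega-\alpha$ by subtracting simple roots. Put $e=\langle\omega,\nu\rangle>0$. In the filtration attached to $E(V^\alpha)$, the term $F^e$ is then a line bundle with values in the cones, and $F^{e-1}=F^e$. By \eqref{griffiths} it descends to a subsheaf $\cO(e)\subset E(V^\alpha)$. So $E$ is not stable. \qed

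\subsection{Horizontal filtrations with a small step.}
Let $F\subset\widetilde F\subset V\otimes\cO$ be subbundles on $\PP^N$ such that $\partial F\subset\widetilde F$. Let $Q\subset V^*\otimes\cO$ be the annihilator of $\widetilde F$. Put
$$a=\rk F,\qquad m=\rk\widetilde F/F,\qquad c=\rk Q,$$
and assume that $a,c\geq 1$. We write $\PP(F)$ for the bundle of lines in $F$. Let $Y\subset\PP(V)$ and $Y'\subset\PP(V^*)$ be the images of $\PP(F)$ and $\PP(Q)$, and define $\rho$ and $\sigma$ by
$$\dim Y=a-1+\rho,\qquad\dim Y'=c-1+\sigma .$$

\begin{lem}\label{conormal}
If $\rho+\sigma\geq N$, then $m\geq N$.
\end{lem}

\pf Let $\eta$, $\eta'$ and $h$ be the hyperplane classes of $\PP(V)$, $\PP(V^*)$ and $\PP^N$. The direct image of $\eta^{a-1+i}$ under $\PP(F)\to\PP^N$ has the form $s_ih^i$. We claim that $s_i>0$ for $0\leq i\leq\rho$.

Indeed, a general linear subspace $L\subset\PP(V)$ of codimension $a-1+i$ meets $Y$. Its preimage $Z\subset\PP(F)$ is thus nonempty, of pure dimension $N-i$. By Kleiman's transversality theorem \cite{Kl}, the points $\xi$ with $\dim(L\cap\PP(F_\xi))\geq e$ have codimension at least $(e+1)(e+i)$. For $e\geq 1$ this number exceeds $e+i$. So no component of $Z$ is contracted by the projection to $\PP^N$, and the claim follows. In the same way, $Q$ gives numbers $s'_j>0$ for $0\leq j\leq\sigma$.

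Choose $i\leq\rho$ and $j\leq\sigma$ with $i+j=N$. The fiber product
$$I=\PP(F)\times_{\PP^N}\PP(Q)$$
has dimension $N+a+c-2$, and on it
$$\eta^{a-1+i}\cdot\eta'^{\,c-1+j}=s_is'_j>0 .$$
Therefore the map $I\to\PP(V)\times\PP(V^*)$ is generically finite onto its image.

On the other hand, let $(\xi,y)$ be a general point of $\PP(F)$. By generic smoothness and the inclusion $\partial F\subset\widetilde F$, the embedded tangent space of $Y$ at $y$ lies in $\PP(\widetilde F_\xi)$. So every hyperplane from $\PP(Q_\xi)$ is tangent to $Y$ at $y$. The image of $I$ is thus contained in the conormal variety of $Y$, whose dimension is $\dim V-2=a+m+c-2$. Comparing dimensions, we get $N\leq m$. \qed

\begin{prop}\label{smallstep}
If $m<N$, then at least one of the sheaves $F+\partial F$ and $Q+\partial Q$ is a constant subbundle over a dense open subset of $\PP^N$.
\end{prop}

\pf By Lemma \ref{conormal}, $\rho+\sigma<N$. The situation is self-dual, so we can assume that $2\rho<N$. For $y\in Y$, the closed set $\{\xi:y\in\PP(F_\xi)\}\subset\PP^N$ is a fiber of $\PP(F)\to Y$, so it has dimension at least $N-\rho$. Any two such sets meet. In other words, any two points of $Y$ lie in a common linear subspace $\PP(F_\xi)\subset Y$. Hence $Y=\PP(A)$ for a subspace $A\subset V$.

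Clearly $F+\partial F\subset A\otimes\cO$. At a general point, $F+\partial F$ contains the affine tangent space of $Y$, which is $A$. \qed

\subsection{Proof of Theorem \ref{space}(b).}
The union of the jumping lines is closed in $\PP^n$. By assumption its complement $U$ is nonempty. For $x\in U$, the fiber $p^{-1}(x)$ is the whole projective space $\PP^N$ of lines through $x$.

Suppose that $m_j<N$ for some $0<j<w$. By \eqref{griffiths}, Proposition \ref{smallstep} applies to $F=F^{j+1}$ and $\widetilde F=F^j$ on each of these fibers. One of its two alternatives holds for a dense set of points $x$. Replacing $E$ by $E^*(w)$ exchanges the alternatives and preserves our assumptions. So we can suppose that
$$F'=F^{j+1}+\partial F^{j+1}$$
satisfies $\partial F'\subset F'$ generically.

The quotient $F'/F^{j+1}$ is the image of the map
$$\gr_F^{j+1}\otimes T_p\longrightarrow\gr_F^{j}$$
induced by $\partial$. On each line, both the source and the target are sums of copies of $\cO(j)$, so the map has constant rank along the line. Hence $F'$ is a subbundle along a general line $\ell$, and
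$$F'|_\ell\;\simeq\;\cO(j)^{\oplus s}\oplus\bigoplus_{i>j}\cO(i)^{\oplus m_i}$$
for some $s\leq m_j$. Since $0<j<w$, this is a nonzero proper subbundle of $E|_\ell$ whose slope is greater than $\mu(E)$. By Subsection \ref{standard} it descends to a subsheaf of $E$ with the same slope. This contradicts the semistability of $E$. \qed

\end{document}
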